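\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wcM}{\widetilde{\mathcal{M}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
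\newcommand{\fd}{\mathfrak{d}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\GY}{\widehat{\Gamma}_{Y}}
\newcommand{\GE}{\widehat{\Gamma}_{\eta}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\ul}{{}^{u}\lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Fixed points in Higgs bundle moduli spaces]{A short proof of the fixed point theorem for finite group actions on Higgs bundle moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM(X,G)$ be the moduli space of $G$-Higgs bundles on a compact Riemann surface, with $G$ complex semisimple. Suppose that a finite group acts on it through automorphisms of $X$ and $G$, tensorization by central bundles and rescaling of the Higgs field. Barajas, Basu and García-Prada describe the fixed points by twisted equivariant Higgs pairs on étale covers of $X$. We give a short proof of their general theorem. On the universal cover, a simple fixed Higgs bundle is partitioned into smaller principal bundles, and all the data in the theorem are read off from the stabilizer of one of them. Polystability is handled on the adjoint vector bundle, with no Hitchin--Kobayashi correspondence for Higgs pairs.
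\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of the problem}
Let $X$ be a compact Riemann surface, and let $G$ be a connected semisimple complex Lie group with centre $Z$ and Lie algebra $\fg$. Write $\cM(X,G)$ for the moduli space of polystable $G$-Higgs bundles and $\cM_*(X,G)$ for the locus of those that are stable and simple. The group
\begin{equation*}
H^1(X,Z)\rtimes(\Aut(X)\times\Out(G))\times\C^*\tag{$\star$}
\end{equation*}
acts on $\cM(X,G)$ by
\begin{equation}\label{eq-action}
(E,\phi)\cdot(\alpha,\eta,a,\mu)=\bigl(\eta^*\kappa^{-1}(E\otimes\alpha),\ \mu\,\eta^*\kappa^{-1}(\phi)\bigr).
\end{equation}
Here $\kappa\in\Aut(G)$ is any lift of $a$, and $\kappa^{-1}(E)$ is $E$ with $g$ acting as $\kappa(g)$. The problem is to describe the points fixed by a finite subgroup $\Gamma$ of ($\star$).

Narasimhan--Ramanan \cite{NR} solved it for vector bundles and tensorization by a line bundle of finite order. Hitchin \cite{Hi} treated the sign change of the Higgs field in rank two. García-Prada--Ramanan \cite{GR} dealt with cyclic groups acting trivially on $X$, García-Prada--Wilkin \cite{GW} with automorphisms of $X$, and Barajas--García-Prada \cite{BG} with finite subgroups of $H^1(X,Z)$ acting on principal bundles. The general answer is Theorem D of Barajas--Basu--García-Prada \cite{BBG}, which goes back to the thesis \cite{Ba} and uses the twisted equivariant bundles of \cite{BGGM}. Our purpose is to give a simpler proof of it.

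\subsection{Fixed points for general \texorpdfstring{$\Gamma$}{Gamma}}
Denote the components of $\gamma\in\Gamma$ by $(\alpha_\gamma,\eta_\gamma,a_\gamma,\mu_\gamma)$, and set $N:=\ker\eta$. The fixed points are sorted by \emph{admissible data} $\fd$, which are specified in Definition \ref{def-admissible}. Such a datum contains a lift $\theta:N\to\Aut(G)$ of $a|_N$, called its \emph{type}. It also provides étale covers $Y_\alpha\to Y\to X$, and twisting data $\tau,c,\ttau$ for the group $\GY$ of lifts of $\eta(\Gamma)$ to $Y_\alpha$.

Let $G^\theta_0$ be the identity component of the subgroup fixed by $\theta$, and let $\fg^\theta_\mu$ be the $\mu$-weight space of $\theta$. A twisted $\GY$-equivariant $(G^\theta_0,\fg^\theta_\mu)$-Higgs pair on $Y_\alpha$ induces a $G$-Higgs bundle on $X$. We write
\[
\wcM(\fd)=\wcM(Y_\alpha,G^\theta_0,\GY,\tau,c,\ttau,\fg^\theta_\mu,\rho_{\ttau,\mu})
\]
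for the set of isomorphism classes induced by equivariantly polystable pairs.

\medskip
\noindent{\bf Main Theorem} (Theorem \ref{th-main}). {\it Fix a homomorphism $\theta:N\to\Aut(G)$ lifting $a|_N$. Then
\[
\cM_*(X,G)^\Gamma\ \subset\bigcup_{[\beta]\in H^1_\theta(N,\Int(G))}\ \bigcup_{\fd\text{ of type }\beta\theta}\wcM(\fd)\ \subset\ \cM(X,G)^\Gamma .
\]
Moreover, a point of $\cM_*(X,G)^\Gamma$ determines the class $[\beta]$.}
\medskip

The two inclusions are \cite[Theorem D]{BBG}. One of the identities imposed on the parameters there contains a misprint, which we correct. Remark \ref{rem-comparison} compares the two statements in detail.

\subsection{The proof and earlier work}
The proof in \cite{BBG} proceeds in stages. A reduction of structure group is first obtained from the action of $N$, using a GIT quotient of a variety of cocycles and the closedness of its orbits. This reduction is shown to be essentially unique. The twisted action is then built one element at a time for trivial $\alpha$, and the general case is sketched. Polystability rests on the construction of a compatible compact form and on a Hitchin--Kobayashi correspondence for twisted equivariant Higgs pairs.

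We treat the general case at once. Pull a simple fixed Higgs bundle back to the universal cover, and let $\cA$ be the group of its symmetries. The points with a given stabilizer in the part of $\cA$ above $N$ form a subbundle, whose connected components we call leaves. The group $\cA$ permutes the leaves, and $G$ already does so transitively. Hence the stabilizer of a leaf maps onto $\Gamma$. A quotient of that leaf is the Higgs pair, and $\tau$, $c$ and $\ttau$ record the multiplication in its stabilizer. Polystability follows from a single comparison with the adjoint bundle, Proposition \ref{prop-polystable}.

No result of \cite{BBG,Ba,BG,BGGM} is assumed. Beyond standard facts on reductive groups and vector bundles, we quote two classical theorems: Simpson's on tensor products of Higgs vector bundles, and the Weisfeiler--Borel--Tits criterion for a normalizer to be parabolic.

Several ideas are borrowed. Attaching a group extension to a simple fixed point is how \cite[Theorem A]{BBG} is proved; see also \cite{GW,Sc}. Reducing the structure group by means of the isomorphisms $E\cong E\cdot\gamma$ is the method of \cite{GR,BG}. The passage to the stabilizer is the Frattini argument. Parabolic reductions were obtained from the Harder--Narasimhan filtration of the adjoint bundle by Atiyah--Bott \cite{AtB}, and from its socle by Anchouche--Biswas \cite{AB}. Higgs versions are in \cite{DP,BW}, and the first of these techniques is also used in \cite[Section 5.1]{BBG}.

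\subsection{Outline of the paper}
Section \ref{sec-higgs} introduces the group $\cA$, and Section \ref{sec-groups} collects the Lie theory we need. Section \ref{sec-pairs} defines twisted equivariant Higgs pairs and proves the polystability criterion. The theorem is proved in Section \ref{sec-fixed}.

\section{Higgs bundles}\label{sec-higgs}

\subsection{Conventions}
Groups act on bundles and surfaces on the right. Thus a product $AB$ of transformations means $A$ followed by $B$, and $\Gamma$ acts on $X$ by $x\gamma=\eta_\gamma^{-1}(x)$. We identify $g\in G$ with the transformation that it induces on a $G$-bundle $E$. A Higgs field is viewed as a horizontal holomorphic $\fg$-valued $1$-form $\phi$ on $E$ with $g^*\phi=\Ad_g^{-1}\phi$. A Higgs bundle is \textbf{simple} if its automorphism group is $Z$. An automorphism of $G$ and its differential are denoted by the same letter.

\subsection{The action on the universal cover}
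Let $\tX\to X$ be the universal cover and $\pi$ its deck group. Let $\Pi$ be the group of pairs $u=(\gamma,\tilde\gamma)$, where $\gamma\in\Gamma$ and $\tilde\gamma$ is an automorphism of $\tX$ covering the action of $\gamma$. It is an extension
\[
1\to\pi\to\Pi\to\Gamma\to1 .
\]
The pairs $(n,\mathrm{id})$ with $n\in N$ form a normal subgroup, again called $N$, which commutes with $\pi$ and meets it trivially. We write $\alpha_u,a_u,\mu_u$ for $\alpha_\gamma,a_\gamma,\mu_\gamma$, and we set $\ul:=u\lambda u^{-1}$.

Identify $H^1(X,Z)$ with $\Hom(\pi,Z)$, so that $L:\pi\to Z$ corresponds to the quotient of $\tX\times Z$ by $(x\lambda,z)\sim(x,L(\lambda)z)$. The group law of ($\star$) gives $\alpha_{\gamma\gamma'}=\alpha_\gamma\cdot(\eta_\gamma^{-1})^*a_\gamma(\alpha_{\gamma'})$, that is,
\begin{equation}\label{eq-alpha}
\alpha_{uv}(\lambda)=\alpha_u(\lambda)\,a_u\bigl(\alpha_v(u^{-1}\lambda u)\bigr)\qquad(u,v\in\Pi,\ \lambda\in\pi).
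\end{equation}
In particular, $\pi_\alpha:=\bigcap_{\gamma\in\Gamma}\ker\alpha_\gamma$ is normal in $\Pi$.

Given a $G$-Higgs bundle $(E,\phi)$ on $X$, let $(\tE,\phi)$ be its pullback to $\tX$. For $\lambda\in\pi$, let $d_\lambda$ be the corresponding deck transformation of $\tE$. It commutes with $G$.

\begin{definition}
A \textbf{symmetry} of $(E,\phi)$ over $u\in\Pi$ is a biholomorphism $A$ of $\tE$ covering $u$ such that, for some lift $\kappa_A\in\Aut(G)$ of $a_u$,
\begin{equation}\label{eq-symmetry}
AgA^{-1}=\kappa_A(g),\qquad A^*\phi=\mu_u\kappa_A^{-1}\phi,\qquad Ad_\lambda A^{-1}=\alpha_u(\ul)^{-1}d_{\ul}
\end{equation}
for all $g\in G$ and $\lambda\in\pi$. We denote by $\cA$ the set of such pairs $(u,A)$, and usually omit $u$ from the notation.
\end{definition}

By \eqref{eq-alpha}, the maps $(z,\lambda)\mapsto(a_u(z)\alpha_u(\ul)^{-1},\ul)$ define an action of $\Pi$ on $Z\times\pi$. Hence \eqref{eq-symmetry} is preserved by products and inverses. So $\cA$ is a group, with homomorphisms $\cA\to\Pi$ and $\kappa:\cA\to\Aut(G)$. It contains $G$, lying over $1$. It also contains each $d_\lambda$, lying over $\lambda$, with $\kappa_{d_\lambda}=\mathrm{id}$.

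\begin{lemma}\label{lem-symmetry}
The isomorphism class of $(E,\phi)$ is fixed by $\Gamma$ if and only if $\cA\to\Pi$ is surjective. If $(E,\phi)$ is simple, the kernel of this map is $G$.
\end{lemma}

\begin{proof}
Let $u$ lie over $\gamma$, and let $\kappa$ lift $a_\gamma$. By \eqref{eq-action}, an isomorphism $(E,\phi)\cdot\gamma\to(E,\phi)$ is a biholomorphism $E\otimes\alpha_\gamma\to E$ that covers $\gamma$ and satisfies the first two equations of \eqref{eq-symmetry} for $\kappa$. Now $E$ is the quotient of $\tE$ by the transformations $d_\lambda$, and $E\otimes\alpha_\gamma$ is its quotient by the transformations $\alpha_\gamma(\lambda)^{-1}d_\lambda$. Every such biholomorphism lifts to $\tE$ over $u$, and the third equation is the condition for a map over $u$ to descend to these quotients. This proves the first claim.

If $A$ lies over $1$, then $\kappa_A=\Int_g$ for some $g\in G$, and $Ag^{-1}$ descends to an automorphism of $(E,\phi)$. In the simple case this gives $A\in Zg$.
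\end{proof}

\section{Background on group theory}\label{sec-groups}

\subsection{Lifts and their fixed subgroups}\label{sec-lifts}
Let $\theta:N\to\Aut(G)$ be a homomorphism. For a map $\beta:N\to\Int(G)$, the product $\beta\theta$ is a homomorphism exactly when $\beta$ is a $1$-cocycle. Two cocycles are cohomologous exactly when the resulting homomorphisms are conjugate under $\Int(G)$. Thus, if $\theta$ lifts $a|_N$, then $H^1_\theta(N,\Int(G))$ is the set of conjugacy classes of lifts.

The fixed subgroup $G^\theta$ is reductive. It is the kernel of the homomorphism $g\mapsto(\theta_n(g)g^{-1})_{n\in N}$ defined on
\[
G_\theta:=\{g\in G\mid\theta_n(g)g^{-1}\in Z\text{ for all }n\in N\}.
\]
Hence the two groups have the same identity component, of finite index in both. Whenever $\theta$ is given we put
\[
H:=G^\theta_0,\qquad \fh:=\fg^\theta,\qquad V:=\fg^\theta_\mu=\{v\in\fg\mid\theta_nv=\mu_nv\text{ for all }n\in N\}.
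\]
The adjoint action of $G_\theta$ preserves $V$.

\subsection{Finite extensions}\label{sec-extensions}
Fix a pinning of $H$. The automorphisms preserving it, which we call \textbf{pinned}, form a complement to $\Int(H)$ in $\Aut(H)$. They all preserve one maximal compact subgroup $K\subset H$ and one closed Weyl chamber $\fa^+\subset i\mathfrak k$; see \cite{dS}.

Let $\widehat H$ be an extension of a finite group $\Delta$ by $H$. In each coset $u\in\Delta$ choose an element $b_u$ that acts on $H$ by a pinned automorphism $\tau_u$, with $b_1=1$. Then $c(u,v):=b_ub_vb_{uv}^{-1}\in H$ acts on $H$ by an automorphism that is both inner and pinned. So $c(u,v)\in Z(H)$ and $\tau$ is a homomorphism, and $c$ is a normalized $2$-cocycle by associativity. As in \cite{BGGM}, this identifies $\widehat H$ with the \textbf{twisted product} $H\times_{(\tau,c)}\Delta$, whose multiplication is
\[
(h,u)(h',v)=(h\tau_u(h')c(u,v),uv).
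\]
Comparing $b_ub_\lambda$ with $b_{\ul}b_u$ gives
\begin{equation}\label{eq-conjugation}
b_ub_\lambda b_u^{-1}=c(u,\lambda)\,c(\ul,u)^{-1}\,b_{\ul}\qquad(u,\lambda\in\Delta).
\end{equation}

\subsection{Parabolic subalgebras}\label{sec-parabolic}
Let $\langle\cdot,\cdot\rangle$ be the Killing form of $\fg$. If $\ad s$ is diagonalizable with real eigenvalues, let $\fg_r(s)$ be its eigenspaces and let $\fg_{\le r}(s)$, $\fg_{<r}(s)$ be the corresponding sums. If moreover $s\in\fh$, let $P_s\subset H$ be the parabolic subgroup with Lie algebra $\fh\cap\fg_{\le0}(s)$, and let $L_s$ be the centralizer of $s$ in $H$. Recall that $P_s$ is the stabilizer of $\fg_{\le0}(s)$ in $H$, and that
\begin{equation}\label{eq-orbit}
s+\bigl(\fh\cap\fg_{<0}(s)\bigr)=\Ad(P_s)\,s\cong P_s/L_s .
\end{equation}

Call a subalgebra $\mathfrak u\subset\fg$ \textbf{nil} if its elements are nilpotent, and let $\fq$ be its normalizer. The Killing form is non-degenerate on the Lie algebra of a Levi factor of $N_G(\mathfrak u)$, so $\fq\cap\fq^\perp$ is the Lie algebra of the unipotent radical of $N_G(\mathfrak u)$. In particular it is nil and contains $\mathfrak u$. The theorem of Weisfeiler and Borel--Tits \cite{We,BT} states:
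\begin{equation}\label{eq-BT}
\text{if }\ \fq\cap\fq^\perp=\mathfrak u,\ \text{ then $\fq$ is parabolic.}
\end{equation}

\begin{lemma}\label{lem-parabolic}
Let $\fq\subset\fg$ be a $\theta(N)$-invariant parabolic subalgebra. The linear system
\begin{equation}\label{eq-linear}
\langle x,y\rangle=\tr(\ad y\mid\fg/\fq)\quad\text{for all }y\in\fq
\end{equation}
has solutions $x\in\fh$. They all satisfy $\fq=\fg_{\le0}(x)$, and they are all $H$-conjugate to a single element of $\fa^+$.
\end{lemma}

\begin{proof}
Take a Cartan subalgebra of $\fg$ inside $\fq$, and let $x_0$ be the element of it dual to the sum of the roots of $\fg/\fq$. This solves \eqref{eq-linear}. That sum is orthogonal to the roots of the Levi factor and pairs positively with the roots of $\fg/\fq$, so $\fq=\fg_{\le0}(x_0)$. The solutions in $\fg$ form the affine space $x_0+\fq^\perp$. By \eqref{eq-orbit} for $G$, this is the orbit of $x_0$ under $N_G(\fq)$. Hence every solution $x$ is semisimple with real eigenvalues and has $\fq=\fg_{\le0}(x)$.

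Averaging over $N$ gives a solution $x\in\fh$. The solutions in $\fh$ then form $x+(\fh\cap\fg_{<0}(x))$, so they are $H$-conjugate by \eqref{eq-orbit}. Finally, a semisimple element of $\fh$ with real eigenvalues on $\fg$ is $H$-conjugate to exactly one element of $\fa^+$.
\end{proof}

\section{Higgs pairs and twisted equivariant structures}\label{sec-pairs}

In this section $D$ is any finite group with a normal subgroup $N$, a character $\mu$ and a homomorphism $\theta:N\to\Aut(G)$. The quotient $D/N$ acts on a compact Riemann surface $C$. Functions on $D/N$ are also regarded as functions on $D$.

\subsection{Twisted equivariant Higgs pairs}
A \textbf{twist} $(\tau,c,\ttau)$ consists of a homomorphism $\tau$ from $D/N$ to the pinned automorphisms of $H$, a normalized cocycle $c\in Z^2_\tau(D/N,Z(H))$, and a map $\ttau:D\to\Aut(G)$ with
\begin{equation}\label{eq-twist}
\ttau_u\ttau_v=\Int_{c(u,v)}\ttau_{uv},\qquad\ttau_u|_H=\tau_u,\qquad\ttau|_N=\theta .
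\end{equation}
The next two definitions are those of \cite[Section 4.3]{BBG} for $\rho_{\ttau,\mu}:=\mu^{-1}\ttau$.

\begin{definition}
A \textbf{twisted equivariant $(H,V)$-Higgs pair} $(F,\psi)$ on $C$ consists of the following.
\begin{itemize}
\item A holomorphic $H$-bundle $F\to C$, with an extension of the $H$-action to an action of $H\times_{(\tau,c)}D/N$ covering the action on $C$. We write $f\bullet u$ for $f\cdot(1,u)$.
\item A horizontal $H$-equivariant holomorphic $V$-valued $1$-form $\psi$ on $F$, such that $(\bullet\,u)^*\psi=\mu_u\ttau_u^{-1}\psi$ for all $u\in D$.
\end{itemize}
\end{definition}

A \textbf{test} for $(F,\psi)$ is a $\tau$-invariant element $s\in i\mathfrak k$, together with a $\bullet$-invariant holomorphic reduction $F_\sigma\subset F$ to $P_s$ on which $\psi$ takes values in $\fg_{\le0}(s)$. Its \textbf{degree} is
\[
\deg(\sigma,s):=\frac{i}{2\pi}\int_C\langle s,\Omega\rangle,
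\]
where $\Omega$ is the curvature of a connection on a smooth reduction of $F_\sigma$ to $K\cap L_s$. The test \textbf{splits} if $F_\sigma$ has a $\bullet$-invariant holomorphic reduction to $L_s$ on which $\psi$ takes values in $\fg_0(s)$.

\begin{definition}
The pair is \textbf{equivariantly polystable} if every test has non-negative degree and every test of degree zero splits.
\end{definition}

When $D$ is trivial, this is polystability of $G$-Higgs bundles.

\subsection{Higgs vector bundles}
A Higgs vector bundle on $C$ has a unique Harder--Narasimhan filtration. The semistable ones of degree zero form an abelian category $\cC$ of finite length, in which morphisms have constant rank. Its semisimple objects are the polystable ones. The \emph{socle} of an object is its largest semisimple subobject, and its \emph{radical} is the smallest subobject with semisimple quotient. None of these notions changes when the Higgs field is multiplied by a non-zero scalar.

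We use Simpson's tensor product theorem \cite[Theorem 1 and Corollary 3.8]{Si}: \emph{a tensor product of semistable Higgs vector bundles is semistable, and a tensor product of polystable ones of degree zero is polystable.}

\begin{lemma}\label{lem-etale}
Let $p:C\to X$ be a finite étale Galois cover. A Higgs vector bundle $W$ of degree zero on $X$ is polystable if and only if $p^*W$ is.
\end{lemma}

\begin{proof}
The Harder--Narasimhan filtration of $p^*W$ is Galois invariant and so descends. Hence $W$ is semistable if and only if $p^*W$ is. If $p^*W$ is polystable and $W'\subset W$ is a subobject, average a projection $p^*W\to p^*W'$ over the Galois group. It descends, so $W'$ is a direct summand. If $W$ is polystable, the socle of $p^*W$ descends to a subobject of $W$, which has a complement $W''$. Then $p^*W''$ has zero socle, so $W''=0$.
\end{proof}

\subsection{Polystability and the adjoint bundle}

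\begin{proposition}\label{prop-polystable}
A twisted equivariant pair $(F,\psi)$ is equivariantly polystable if and only if the Higgs vector bundle $W:=(F\times_H\fg,\ad\psi)$ is polystable.
\end{proposition}

\begin{proof}
The bracket $W\otimes W\to W$ and the Killing form $W\cong W^*$ are morphisms of Higgs bundles. In particular $\deg W=0$. By \eqref{eq-twist}, the formula $[f,v]\cdot u=[f\bullet u,\ttau_u^{-1}v]$ defines an action of $D$ on $W$. It preserves the bracket and multiplies $\psi$ by scalars. Below, ``invariant'' refers to this action.

A test determines Higgs subbundles $W_{\le r}:=F_\sigma\times_{P_s}\fg_{\le r}(s)$, and similarly $W_{<r}$. Let $r_1<\dots<r_k$ be the eigenvalues of $\ad s$. Since $\langle s,y\rangle=\sum_jr_j\tr(\ad y\mid\fg_{r_j}(s))$ for $y\in\fg_0(s)$, we have
\begin{equation}\label{eq-degree}
\deg(\sigma,s)=\sum_jr_j\deg(W_{\le r_j}/W_{<r_j})=-\sum_{j<k}(r_{j+1}-r_j)\deg W_{\le r_j}.
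\end{equation}

Suppose first that $W$ is polystable. By \eqref{eq-degree} every test has non-negative degree. If the degree is zero, then every $W_{\le r}$ has degree zero, so $W_{\le0}\to W_{\le0}/W_{<0}$ splits in $\cC$. The element $s$ defines an invariant section of this quotient, killed by the Higgs field. Lift it to a section $\xi$ of $W_{\le0}$ with $[\psi,\xi]=0$, and average $\xi$ over $D$. Being $N$-invariant, $\xi$ is now a $P_s$-equivariant map $F_\sigma\to s+(\fh\cap\fg_{<0}(s))$. By \eqref{eq-orbit}, $\xi^{-1}(s)$ is a $\bullet$-invariant reduction to $L_s$, and $[\psi,s]=0$ on it. So the test splits.

Suppose now that $(F,\psi)$ is equivariantly polystable.

\smallskip\noindent\emph{Step 1. An invariant Higgs subbundle $Q\subset W$ with parabolic fibres equals $W_{\le0}$ for a test of degree $-\deg Q$.}
For $f\in F$ put $\fq_f:=\{v\mid[f,v]\in Q\}$. Then $\fq_{f\bullet u}=\ttau_u^{-1}\fq_f$, and in particular $\fq_f$ is $\theta(N)$-invariant. Let $s_f\in\fa^+$ be the element given by Lemma \ref{lem-parabolic}. It depends only on the image of $f$ in $C$. Locally we can solve \eqref{eq-linear} holomorphically in $f$ and average over $N$. Hence the $H$-invariant polynomials on $\fh$, evaluated at $s_f$, are holomorphic functions on $C$, and so are constant. These polynomials separate semisimple orbits, so $s_f=s$ is constant.

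Comparing $f$ with $f\bullet u$ gives $\tau_u^{-1}s=s$, because $\tau_u$ preserves $\fa^+$. All the $\fq_f$ lie in the $H$-orbit of $\fg_{\le0}(s)$, which is $H/P_s$. Therefore $F_\sigma:=\{f\mid\fq_f=\fg_{\le0}(s)\}$ is a $\bullet$-invariant holomorphic reduction to $P_s$. The field $\psi$ normalizes $Q$, so it takes values in $Q$. Finally, \eqref{eq-linear} gives $\deg(\sigma,s)=\deg(W/Q)=-\deg Q$.

\smallskip\noindent\emph{Step 2. $W$ is semistable.}
Let $W^{\ge r}$ be its Harder--Narasimhan filtration, indexed by slope. It is invariant. By duality, $Q:=W^{\ge0}$ has $Q^\perp=W^{>0}$. By the tensor product theorem, $[W^{\ge r},W^{\ge r'}]\subset W^{\ge r+r'}$. So the fibres of $Q$ are subalgebras and those of $Q^\perp$ are nil subalgebras. A nil subalgebra lies in $\mathfrak b^\perp$ for some Borel subalgebra $\mathfrak b$, so the fibres of $Q$ are parabolic. Step 1 gives $\deg Q\le0$, whence $W^{>0}=0$.

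\smallskip\noindent\emph{Step 3. $W$ is polystable.}
Let $S$ be the socle of $W$. By duality its radical is $S^\perp$. For $l\ge1$ the bundle $S^{\otimes l}$ is polystable, so every morphism $S^{\otimes l}\to W$ lands in $S$. Applied to the bracket, this shows that the fibres of $S$, and hence those of $S\cap S^\perp$, are subalgebras. Applied to
\[
x_1\otimes\dots\otimes x_l\longmapsto\tr\bigl(\ad x_1\cdots\ad x_l\,\ad(\cdot)\bigr)\in W^*\cong W,
\]
it gives $\tr\bigl((\ad x)^{l+1}\bigr)=0$ for all $x\in S\cap S^\perp$ and $l\ge1$. So $S\cap S^\perp$ has nil fibres.

Among the invariant subobjects of $W$ in $\cC$ that have nil fibres and contain $S\cap S^\perp$, take one of maximal rank and call it $U$. Its fibrewise normalizer $Q$ is the kernel of the morphism $W\to U^*\otimes(W/U)$ of $\cC$. Hence $Q$ and $Q\cap Q^\perp$ are invariant subobjects. By Section \ref{sec-parabolic} and maximality, $Q\cap Q^\perp=U$. So $Q$ has parabolic fibres by \eqref{eq-BT}, and $U=Q^\perp$.

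Step 1 provides a test of degree zero, which splits. The negative, zero and positive eigenspaces of $\ad s$ then give a decomposition $W=U\oplus W_0\oplus W_+$ in $\cC$, with $U\cong W_+^*$. The socle of the radical of $W_0\oplus W_+$ lies in $S\cap S^\perp\subset U$, so it is zero. Hence that radical is zero. Thus $W_0$ and $W_+$ are polystable, and so is $U\cong W_+^*$.
\end{proof}

\section{Fixed points for general \texorpdfstring{$\Gamma$}{Gamma}}\label{sec-fixed}

We return to a finite subgroup $\Gamma$ of ($\star$), with $N=\ker\eta$.

\subsection{Étale covers and admissible data}
Let $\theta:N\to\Aut(G)$ be a homomorphism lifting $a|_N$, and let $m:\pi\to G_\theta/H$ be a homomorphism. Put $\pi':=\pi_\alpha\cap\ker m$ and
\[
Y:=\tX/\ker m,\qquad Y_\alpha:=\tX/\pi',\qquad\oL:=m(\pi),\qquad\Lambda:=\pi/\pi'.
\]
Thus $Y$ is a connected component of the $G_\theta/H$-bundle with monodromy $m$, and $Y_\alpha$ is its smallest cover on which every $\alpha_\gamma$ is trivial. If $\pi'$ is normal in $\Pi$, put
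\[
\GE:=\Pi/\pi',\qquad\GY:=\GE/N .
\]
Then $\GY$ is the group of all lifts of $\eta(\Gamma)$ to $Y_\alpha$. Both groups contain $\Lambda$.

\begin{definition}\label{def-admissible}
An \textbf{admissible datum of type $\theta$} is a tuple $\fd=(m,\tau,c,\ttau,t)$ with the following properties.
\begin{enumerate}
\item[(A1)] The subgroup $\pi'$ is normal in $\Pi$, and $\theta_n(g)=\alpha_n(\lambda)g$ for all $n\in N$, $\lambda\in\pi$ and $g\in m(\lambda)$.
\item[(A2)] The triple $(\tau,c,\ttau)$ is a twist for $D=\GE$, and each $\ttau_u$ lifts $a_u$.
\item[(A3)] The map $t:\oL\to G_\theta$ picks a representative of each coset. Writing $t_\lambda$ for $t_{m(\lambda)}$, we have for $\lambda,\nu\in\Lambda$
\[
t_\lambda t_\nu=c(\lambda,\nu)t_{\lambda\nu},\qquad\tau_\lambda=\Int_{t_\lambda}|_H,\qquad\ttau_\lambda|_V=\Ad_{t_\lambda}|_V .
\]
\item[(A4)] For $u\in\GE$ and $\lambda\in\Lambda$,
\[
\ttau_u(t_\lambda)=\alpha_u(\ul)\,c(u,\lambda)\,c(\ul,u)^{-1}\,t_{\ul}.
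\]
\end{enumerate}
A \textbf{$\fd$-pair} is a twisted equivariant $(H,V)$-Higgs pair on $Y_\alpha$ for this twist.
\end{definition}

\subsection{From Higgs pairs to fixed points}
Let $(F,\psi)$ be a $\fd$-pair. Regard $F$ as a subbundle of $E':=F\times_HG$, and extend $\psi$ to a Higgs field $\phi$ on $E'$. For $\lambda\in\Lambda$ and $u\in\GE$ define transformations of $E'$ by
\begin{equation}\label{eq-descent}
[f,g]\,d_\lambda:=[f\bullet\lambda,\ t_\lambda^{-1}g],\qquad[f,g]\,A_u:=[f\bullet u,\ \ttau_u^{-1}(g)].
\end{equation}
They are well defined because $(fh)\bullet u=(f\bullet u)\tau_u^{-1}(h)$, while $\tau_\lambda=\Int_{t_\lambda}|_H$ and $\tau_u=\ttau_u|_H$. On $F$, the maps $t_\lambda d_\lambda$ and $A_u$ restrict to $\bullet\,\lambda$ and $\bullet\,u$.

The $d_\lambda$ commute with $G$. They form an action of $\Lambda$ by the first equation of (A3), and they preserve $\phi$ by the third. So $(E',\phi)$ descends to a $G$-Higgs bundle $(E,\phi)$ on $X$, which we call \textbf{induced} by $(F,\psi)$.

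\begin{proposition}\label{prop-fixed}
The isomorphism class of the induced Higgs bundle is fixed by $\Gamma$. It is polystable if and only if $(F,\psi)$ is equivariantly polystable.
\end{proposition}

\begin{proof}
We check \eqref{eq-symmetry} for $A_u$, with $\kappa_{A_u}=\ttau_u$. The first equation is clear. The second holds on $F$ by the definition of a pair, and hence everywhere by equivariance. For the third, \eqref{eq-conjugation} shows that $A_ut_\lambda d_\lambda A_u^{-1}$ agrees on $F$ with $c(u,\lambda)c(\ul,u)^{-1}t_{\ul}d_{\ul}$. By the first equation and (A4), these two maps are
\[
\ttau_u(t_\lambda)\cdot A_ud_\lambda A_u^{-1}\qquad\text{and}\qquad\ttau_u(t_\lambda)\cdot\alpha_u(\ul)^{-1}d_{\ul}.
\]
So the two sides of the third equation agree on $F\ttau_u(t_\lambda)$. Both commute with $G$, so they are equal. Pulling back to $\tX$, we obtain a symmetry over every element of $\Pi$, and Lemma \ref{lem-symmetry} applies.

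The bundle $F\times_H\fg$ is the pullback of $E\times_G\fg$. The second claim therefore follows from Lemma \ref{lem-etale} and from Proposition \ref{prop-polystable}, applied once to $(F,\psi)$ and once, with $D$ trivial, to $(E,\phi)$.
\end{proof}

\subsection{Fixed points and simplicity}
Let $(E,\phi)$ be simple, with isomorphism class fixed by $\Gamma$. By Lemma \ref{lem-symmetry} there is an exact sequence
\[
1\to G\to\cA\to\Pi\to1 .
\]
The preimage of $N$ is a normal subgroup of $\cA$ that preserves each fibre of $\tE$. Let $\Sigma_e$ be the stabilizer of $e\in\tE$ in this subgroup, so that $\Sigma_{eA}=A^{-1}\Sigma_eA$ for all $A\in\cA$. Since $G$ is simply transitive on fibres, $\Sigma_e$ maps isomorphically onto $N$. Hence $\kappa|_{\Sigma_e}$ is a homomorphism $N\to\Aut(G)$ lifting $a|_N$, which we call the \textbf{type} of $e$. A \textbf{leaf} is a connected component of a level set of the map $e\mapsto\Sigma_e$.

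\begin{lemma}\label{lem-leaves}
A leaf of type $\theta$ is a holomorphic reduction of $\tE$ to $G^\theta_0$. The group $\cA$ permutes the leaves, and $G$ does so transitively. The types of the leaves form exactly one $\Int(G)$-conjugacy class.
\end{lemma}

\begin{proof}
Let $\Sigma$ be one of the stabilizers, of type $\theta$. All the stabilizers have the same order, so the level set of $\Sigma$ is the fixed locus $\tE^\Sigma$. As $\Sigma$ is finite, this is a complex submanifold whose tangent vectors are the $\Sigma$-invariant ones. Averaging a lift of a tangent vector of $\tX$ shows that $\tE^\Sigma\to\tX$ is a submersion, so its image is open.

The stabilizers of the points of one fibre form one $G$-conjugacy class. By the previous paragraph this class is locally constant on $\tX$, hence constant. Thus $\tE^\Sigma$ meets every fibre. For $e\in\tE^\Sigma$, the element of $\Sigma$ over $n$ sends $eg$ to $e\theta_n^{-1}(g)$, so $\tE^\Sigma$ is a $G^\theta$-bundle. Since $\tX$ is simply connected, its components are $G^\theta_0$-bundles.

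The relation $\Sigma_{eA}=A^{-1}\Sigma_eA$ shows that $\cA$ permutes the leaves, and that translation by $g$ changes the type $\theta$ into $\Int_g^{-1}\theta\Int_g$. The leaves partition $\tE$ and each meets every fibre, so $G$ is transitive on them.
\end{proof}

\begin{proposition}\label{prop-simple}
Let $\theta$ be the type of a leaf. Then $(E,\phi)$ is induced by a $\fd$-pair, for some admissible datum $\fd$ of type $\theta$.
\end{proposition}

\begin{proof}
Let $\tF$ be such a leaf, $\Sigma$ the common stabilizer of its points, and $\cB\subset\cA$ the subgroup preserving $\tF$. Then $\Sigma$ is normal in $\cB$. By Lemma \ref{lem-leaves}, $\cA=\cB G$ and $\cB\cap G=H$. So there is an exact sequence
\[
1\to H\to\cB\to\Pi\to1 .
\]

\smallskip\noindent\emph{The cover.}
For $\lambda\in\pi$, the set $m(\lambda):=\{g\in G\mid gd_\lambda\in\cB\}$ is a coset of $H$. Let $g\in m(\lambda)$, and let $j\in\Sigma$ lie over $n\in N$. The element $gd_\lambda$ normalizes $\Sigma$, and $\lambda$ commutes with $n$, so $gd_\lambda$ commutes with $j$. On the other hand, \eqref{eq-symmetry} gives
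\[
j\,gd_\lambda\,j^{-1}=\theta_n(g)\,\alpha_n(\lambda)^{-1}d_\lambda .
\]
Hence $\theta_n(g)=\alpha_n(\lambda)g$. Thus $m$ maps $\pi$ to $G_\theta/H$, and it is a homomorphism because the $d_\lambda$ commute with $G$.

By \eqref{eq-symmetry}, $d(\pi_\alpha)$ is normal in $\cA$. So $d(\pi')=d(\pi_\alpha)\cap\cB$ is normal in $\cB$, and $\pi'$ is normal in $\Pi$. This proves (A1).

\smallskip\noindent\emph{The pair.}
The quotient $F:=\tF/d(\pi')$ is an $H$-bundle on $Y_\alpha$. It carries an action of $\cB':=\cB/d(\pi')$, which is an extension of $\GE$ by $H$, and $\kappa$ descends to $\cB'$. The subgroup $\Sigma$ acts trivially on $F$. So the action factors through $\widehat H:=\cB'/\Sigma$, an extension of $\GY$ by $H$. Let $\psi$ be the form induced by $\phi$ on $F$. The second equation of \eqref{eq-symmetry}, applied to $\Sigma$, says that $\psi$ takes values in $V$.

\smallskip\noindent\emph{The twist.}
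Choose representatives $t:\oL\to G_\theta$ that act on $H$ by pinned automorphisms, with $t_1=1$. Then choose a section $b$ of $\widehat H\to\GY$ as in Section \ref{sec-extensions}, taking the class of $t_\lambda d_\lambda$ over $\lambda\in\Lambda$. This defines $\tau$ and $c$, and identifies $\widehat H$ with $H\times_{(\tau,c)}\GY$.

Since $\Sigma\to N$ is bijective, for each $u\in\GE$ there is exactly one $b_u\in\cB'$ that lies over $u$ and maps to the chosen element of $\widehat H$. By uniqueness,
\[
b_ub_v=c(u,v)b_{uv},\qquad b_n\in\Sigma\quad(n\in N),\qquad b_\lambda=t_\lambda d_\lambda\quad(\lambda\in\Lambda).
\]
Put $\ttau_u:=\kappa_{b_u}$. These relations give (A2) and (A3), even with $\ttau_\lambda=\Int_{t_\lambda}$ on all of $G$. By \eqref{eq-symmetry},
\[
b_ub_\lambda b_u^{-1}=\ttau_u(t_\lambda)\,\alpha_u(\ul)^{-1}d_{\ul},
\]
and comparison with \eqref{eq-conjugation} gives (A4).

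The second equation of \eqref{eq-symmetry}, applied to $b_u$, shows that $(F,\psi)$ is a $\fd$-pair. Finally, $[f,g]\mapsto fg$ identifies $F\times_HG$ with the pullback of $E$ to $Y_\alpha$. Since $b_\lambda=t_\lambda d_\lambda$, it identifies the $\Lambda$-action \eqref{eq-descent} with the deck action. So $(F,\psi)$ induces $(E,\phi)$.
\end{proof}

\subsection{The general theorem}
Recall that $\wcM(\fd)$ is the set of isomorphism classes of $G$-Higgs bundles induced by equivariantly polystable $\fd$-pairs.

\begin{theorem}\label{th-main}
Fix a homomorphism $\theta:N\to\Aut(G)$ lifting $a|_N$, and one cocycle $\beta$ in each class of $H^1_\theta(N,\Int(G))$. Let $\fd$ run over the admissible data of the types $\beta\theta$. Then:
\begin{enumerate}
\item $\bigcup_{\fd}\wcM(\fd)\subset\cM(X,G)^\Gamma$.
\item $\cM_*(X,G)^\Gamma\subset\bigcup_{\fd}\wcM(\fd)$.
\item If $\wcM(\fd)\cap\wcM(\fd')$ meets $\cM_*(X,G)$, then $\fd$ and $\fd'$ have the same type.
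\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop-fixed}. Let $(E,\phi)\in\cM_*(X,G)^\Gamma$. By Lemma \ref{lem-leaves} and Section \ref{sec-lifts}, exactly one of the lifts $\beta\theta$ is the type of a leaf. By Proposition \ref{prop-simple}, $(E,\phi)$ is induced by a $\fd$-pair with $\fd$ of that type. This pair is equivariantly polystable by Proposition \ref{prop-fixed}, which proves (2).

If $(E,\phi)$ is induced by any $\fd$-pair $(F,\psi)$, then the symmetries $A_n$ of \eqref{eq-descent}, for $n\in N$, fix $F$ pointwise and have $\kappa_{A_n}=\ttau_n$. So the type of $\fd$ is the type of a leaf, which proves (3).
\end{proof}

\begin{remark}\label{rem-comparison}
We match Definition \ref{def-admissible} with the conditions in \cite[Section 7.3]{BBG}.
\begin{enumerate}
\item[(i)] The equation in (A1) says that $Y$ is a component of a bundle in $q_\theta^{-1}(\alpha|_{\ker\eta})$. Normality of $\pi'$ is the exactness of the diagram relating $\GY$ and $\GE$ there. Condition (A2) says that $\ttau$ is a $c$-twisted homomorphism that extends $\theta$ and $\tau$ and lifts $p_\Gamma^*a$.

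\item[(ii)] The first two equations of (A3) say that $\tau|_\Lambda$ and $c|_{\Lambda\times\Lambda}$ factor through $\oL$, and that $t$ identifies $H\times_{(\tau,c)}\oL$ with the preimage of $\oL$ in $G_\theta$. The third is implicit in \cite{BBG}, where it is needed to define the map to $\cM(X,G)$.

\item[(iii)] Condition (A4) prescribes $\ttau$ on the rest of that preimage. For trivial $\alpha$ it is the remaining condition in the definition of their set $\Hom_{\theta,\tau,c}$. In general it is the corrected form of the last identity in their statement, which is printed as
\[
\ttau_{u\lambda^{-1}u^{-1}}\bigl(c(u,\lambda)c(u\lambda,u^{-1})\bigr)\,\ttau_u(t_\lambda)^{-1}\,c(u,u^{-1})\,t_{\ul}=\langle\alpha_u,\lambda\rangle .
\]
When $c(u,u^{-1})=1$ this is a rearrangement of (A4), with the right-hand side read as $\alpha_u(\ul)^{-1}$ in our conventions. The factor $c(u,u^{-1})$ is misprinted. Indeed, at $\lambda=1$ the identity would force $c(u,u^{-1})^2=1$. For $G=\mathrm{SL}(4,\C)$ and $\Gamma=\Z/2\Z\subset\Aut(X)$, this would discard the non-trivial class of $H^2(\Gamma,Z)$ that appears in \cite[Theorem A]{BBG}.

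\item[(iv)] The union in \cite{BBG} is labelled by classes $[\tau],[c],[\ttau]$, and the conditions are imposed on representatives. We label it by the representatives themselves, with $\tau$ pinned. Any other lift of $[\tau]$ is brought to this one by replacing $(1,u)$ with a suitable $(h_u,u)$, which changes neither the pairs nor the induced Higgs bundles. Polystability is to be tested after this replacement, since an arbitrary lift may fix no non-zero $s$. Degrees are computed with the Killing form of $\fg$, as in \cite{GR}.
\end{enumerate}
\end{remark}

\begin{remark}
Theorem A of \cite{BBG} comes from the same group $\cA$. Let $\alpha$ be trivial, let $\vartheta:\Gamma\to\Aut(G)$ be a homomorphism lifting $a$, and let $(E,\phi)$ be simple and fixed. Then $\cA/d(\pi)$ is an extension of $\Gamma$ by $G$ acting on $E$. A twisted $\Gamma$-equivariant structure for $\vartheta$ is a normalized section $b$ of this extension with $\kappa_{b_\gamma}=\vartheta_\gamma$. Such sections exist and differ by maps $\Gamma\to Z$, so they determine a single class $[c]\in H^2_a(\Gamma,Z)$. Conversely, a Higgs bundle with such a structure is fixed, by Lemma \ref{lem-symmetry}. Polystability is again Proposition \ref{prop-polystable}, now with $D=\Gamma$ and the trivial normal subgroup.
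\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} B. Anchouche and I. Biswas, \emph{Einstein--Hermitian connections on polystable principal bundles over a compact Kähler manifold}, Amer. J. Math. \textbf{123} (2001), 207--228.

\bibitem{AtB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{Ba} G. Barajas, \emph{Fixed points in Higgs bundle moduli spaces and the Prym--Narasimhan--Ramanan construction}, PhD thesis, Universidad Autónoma de Madrid, 2023, arXiv:2606.09710.

\bibitem{BBG} G. Barajas, S. Basu and O. García-Prada, \emph{Finite group actions on Higgs bundle moduli spaces}, arXiv:2011.04017.

\bibitem{BG} G. Barajas and O. García-Prada, \emph{A Prym--Narasimhan--Ramanan construction of principal bundle fixed points}, arXiv:2211.12812.

\bibitem{BGGM} G. Barajas, O. García-Prada, P. B. Gothen and I. Mundet i Riera, \emph{Non-connected Lie groups, twisted equivariant bundles and coverings}, arXiv:2208.09022.

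\bibitem{BW} I. Biswas and G. Wilkin, \emph{Morse theory for the space of Higgs $G$-bundles}, arXiv:1002.1108.

\bibitem{BT} A. Borel and J. Tits, \emph{Éléments unipotents et sous-groupes paraboliques de groupes réductifs. I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem{DP} A. Dey and R. Parthasarathi, \emph{On Harder--Narasimhan reductions for Higgs principal bundles}, arXiv:math/0602048.

\bibitem{GR} O. García-Prada and S. Ramanan, \emph{Involutions and higher order automorphisms of Higgs bundle moduli spaces}, arXiv:1605.05143.

\bibitem{GW} O. García-Prada and G. Wilkin, \emph{Action of the mapping class group on character varieties and Higgs bundles}, Doc. Math. \textbf{25} (2020), 841--868.

\bibitem{Hi} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem{NR} M. S. Narasimhan and S. Ramanan, \emph{Generalised Prym varieties as fixed points}, J. Indian Math. Soc. \textbf{39} (1975), 1--19.

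\bibitem{Sc} F. Schaffhauser, \emph{Finite group actions on moduli spaces of vector bundles}, Sémin. Théor. Spectr. Géom. \textbf{34} (2016--2017).

\bibitem{dS} J. de Siebenthal, \emph{Sur les groupes de Lie compacts non connexes}, Comment. Math. Helv. \textbf{31} (1956), 41--89.

\bibitem{Si} C. T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. Inst. Hautes Études Sci. \textbf{75} (1992), 5--95.

\bibitem{We} B. Weisfeiler, \emph{On one class of unipotent subgroups of semisimple algebraic groups}, Uspekhi Mat. Nauk \textbf{21} (1966); English translation, arXiv:math/0005149.

\end{thebibliography}

\end{document}
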